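\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\sR}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\subjclass[2020]{60G15, 60G25, 60G60, 62E10}
\title{Processes with linear regressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider mean square continuous processes with linear regressions and an arbitrary non-singular covariance, assuming nothing about conditional variances. We prove that such a process is either a Gaussian process multiplied by an independent random factor or, away from at most one point of the index set, a reparametrized harness. The first alternative is forced for all fields in dimension two or more, for all processes with continuous trajectories, for every stationary covariance except the exponential one, and for the covariance of fractional Brownian motion with index other than $1/2$.
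\end{abstract}
\maketitle

\section{Introduction}
Let $(X_t)_{t\in T}$ be an infinite family of real, centered, square integrable random variables. Its covariance is arbitrary but \emph{non-singular}, that is, the variables $X_t$ are linearly independent. For a finite set $K\subset T$, let $\calF_K$ be the $\sigma$-field generated by $\{X_t:t\in K\}$, let $H_K$ be the linear span of these variables, and let $P_K$ be the orthogonal projection of $L_2$ onto $H_K$. Our only probabilistic hypothesis is linearity of regressions.

\begin{assumption}\label{A1}
For every finite $K\subset T$ and every $t\in T$,
\begin{equation}\label{LR}
E(X_t|\calF_K)=P_KX_t .
\end{equation}
\end{assumption}

Independent variables with arbitrary laws satisfy \eqref{LR}, so some continuity is needed before anything can be concluded. We equip $T$ with the metric $\|X_s-X_t\|$, where $\|\cdot\|$ is the norm of $L_2$.

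\begin{assumption}\label{A2}
The space $T$ is path connected.
\end{assumption}

This holds for every mean square continuous process indexed by an interval, a domain in $\sR^d$, or any other path connected space.

Two classes of solutions of \eqref{LR} are familiar. We call $(X_t)$ a \emph{Gaussian mixture} if there is a random variable $\sigma\geq0$ such that, given $\sigma$, the process is centered Gaussian with covariance $\sigma^2E(X_sX_t)$. Such solutions exist for every covariance. The second class goes back to Hammersley \cite{Ham}. By a \emph{harness} we mean a centered process $(Y_t)_{t>0}$ with $E(Y_sY_t)=\min\{s,t\}$ and
\begin{equation}\label{harness}
E\big(Y_t\,\big|\,Y_r:r\notin(s,u)\big)=\frac{u-t}{u-s}Y_s+\frac{t-s}{u-s}Y_u,\qquad 0<s<t<u.
\end{equation}
Harnesses can be far from Gaussian. They include all standardized square integrable L\'evy processes \cite{MY}, the bi-Poisson process of Bryc and Weso{\l}owski \cite{BW}, and the five-parameter family of quadratic harnesses \cite{BMW,BW-AW}. It is natural to ask whether other covariances, or multidimensional time, carry similar families.

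The earlier answers known to us add something to \eqref{LR}. Vershik \cite{Ver} and Hardin \cite{Har} obtain Gaussian mixtures when the regressions on arbitrary \emph{linear combinations} of the $X_t$ are linear; this much stronger condition already fails for the Poisson process. Pluci\'nska \cite{Plu} and Weso{\l}owski \cite{Wes84} characterize Gaussian processes by linear regressions together with non-random conditional variances, see also \cite{Bryc}. Szab{\l}owski \cite{Sza} identifies mean square differentiable processes from their first two conditional moments. Quadratic conditional variances are assumed in \cite{Wes93,BW,BMW}. Williams showed that continuous square integrable harnesses are Brownian, see \cite{Wil} and the account in \cite{MY}; here no variance condition is needed, but the covariance is prescribed. The characterizations of the Gaussian free field, which is not defined pointwise and so lies outside our setting, use independence \cite{BPR,AP} or non-random conditional variances \cite{AW}.

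We show that Assumptions \ref{A1} and \ref{A2} suffice by themselves. \emph{If $(X_t)$ is not a Gaussian mixture, then along every arc that avoids one exceptional point, the regression on the rest of the process involves only the two endpoints, and the residual is a harness after a deterministic change of time and scale.} Thus the covariance $\min\{s,t\}$ of \cite{BW} is, locally, the only one that leaves room for exotic solutions.

Section \ref{S:ex} lists the examples, including one which shows that the exceptional point can occur. Section \ref{S:rig} contains the main result, Theorem \ref{main}, and its proof. In Section \ref{S:app} we apply it to random fields, continuous trajectories, stationary processes, and fractional covariances.

\section{Examples}\label{S:ex}
An \emph{arc} is a subset $\gamma\subset T$ homeomorphic to a compact interval, and $\gamma^\circ$ denotes the arc without its endpoints. Recall that in a path connected metric space any two distinct points are the endpoints of an arc. We say that an arc $\gamma$ with endpoints $s,u$ is \emph{splitting} if
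\begin{equation}\label{split}
E\big((X_t-P_{\{s,u\}}X_t)X_r\big)=0\qquad\text{for all } t\in\gamma^\circ,\ r\in T\setminus\gamma^\circ .
\end{equation}
This is a property of the covariance. It says that $P_KX_t=P_{\{s,u\}}X_t$ whenever $\{s,u\}\subset K\subset T\setminus\gamma^\circ$. Under Assumption \ref{A1} it is therefore equivalent to
\[
E\big(X_t\,\big|\,X_r:r\in T\setminus\gamma^\circ\big)=P_{\{s,u\}}X_t,\qquad t\in\gamma^\circ .
\]

\subsection{Gaussian mixtures and harnesses}
A Gaussian mixture satisfies \eqref{LR}, as one sees by conditioning on $\sigma$ first. A harness $(Y_t)$ is a martingale, and $(Y_t/t)$ is a reverse martingale, see \cite[Section 2.1]{BMW}. Together with \eqref{harness} this gives \eqref{LR} for every position of $t$ relative to $K$. For a harness every interval $[s,u]$ is splitting.

\subsection{Stars}
Let $\Lambda$ be exponential with mean $1$. Given $\Lambda$, let $N_1,\dots,N_m$ be independent Poisson processes with rate $\Lambda$. Let $T$ consist of $m$ half-lines $\{(j,t):t\geq0\}$ whose origins are identified to one point $o$, and put
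\begin{equation}\label{star}
X_o=\Lambda-1,\qquad X_{(j,t)}=tN_j(1/t)-1,\quad t>0.
\end{equation}
For $m=2$ this is the construction behind the classical bi-Poisson process \cite{BW-cl,BW-st}. It rests on the linearity of posterior means for conjugate priors \cite{DY}.

\begin{proposition}\label{P:star}
Process \eqref{star} has non-singular covariance, satisfies Assumptions \ref{A1} and \ref{A2}, and is not a Gaussian mixture. If $m\geq3$, it has an arc which is not splitting.
\end{proposition}
\begin{proof}
Conditioning on $\Lambda$ gives $E(X_{(j,s)}X_{(k,t)})=1+\delta_{jk}\min\{s,t\}$, which is continuous and non-singular. The law of $X_o$ is not symmetric, so the process is not a Gaussian mixture.

Fix a finite $K$. Let $n_j$ be the largest time at which $N_j$ is observed in $K$, with $n_j=0$ if there is none. If $o\in K$, then $\Lambda$ is known. Otherwise its conditional law is gamma, with mean $(1+\sum_jN_j(n_j))/(1+\sum_jn_j)$. For $n\leq n_j$, the conditional mean of $N_j(n)$ interpolates linearly between the neighboring observed values, counting $N_j(0)=0$. For $n>n_j$ it equals $N_j(n_j)+(n-n_j)E(\Lambda|\calF_K)$. So all regressions are affine, and they are linear because the variables are centered.

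Finally, take the arc from $(1,1)$ through $o$ to $(2,1)$. The residual at $o$ is $X_o-\frac13(X_{(1,1)}+X_{(2,1)})$, and its covariance with $X_{(3,1)}$ is $1/3$.
\end{proof}

\section{Rigidity}\label{S:rig}
Our main result is the following.

\begin{theorem}\label{main}
Suppose that Assumptions \ref{A1} and \ref{A2} hold and that $(X_t)$ is not a Gaussian mixture. Then there is a point $o\in T$ such that every arc $\gamma$ with $o\notin\gamma^\circ$ is splitting. If such an arc has endpoints $s,u$, then
\begin{equation}\label{repr}
X_t=a(t)X_s+b(t)X_u+c(t)Y_{\tau(t)},\qquad t\in\gamma^\circ,
\end{equation}
where $Y$ is a harness, $\tau:\gamma^\circ\to(0,\infty)$ is a homeomorphism, and $a$, $b$, $c$ are continuous non-random functions with $c>0$.
\end{theorem}

The proof has three parts. First, linear regressions force the conditional variances to factorize. This attaches to each $t$ a law $\nu_t$ for the other variables; for the Poisson process, $\nu_t$ is the law with an extra jump at $t$. Second, we call $t$ quiet if $\nu_t$ sees no jump at $t$. We show that every non-splitting arc contains a quiet point, and that a Stein identity holds at such a point. Third, we show that two quiet points make the whole process a Gaussian mixture.

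Assumption \ref{A1} is in force throughout this section. Assumption \ref{A2} is used only where it is mentioned.

\subsection{Conditional variances}
Let $H$ be the closed linear span of all the $X_t$. By \eqref{LR}, $E(v|\calF_K)=P_Kv$ for $v\in H$, so
\begin{equation}\label{dual}
E(Fv)=E(F\,P_Kv),\qquad v\in H,\ F\in L_2(\calF_K).
\end{equation}
Moreover $(P_Kv)^2\leq E(v^2|\calF_K)$, so for fixed $v\in H$ the variables $(P_Kv)^2$ are uniformly integrable. Since the covariance matrices are invertible, $P_K$ depends continuously in operator norm on the points of $K$, as long as they stay distinct.

For $t\notin K$ we denote the residual and the normalized residual by
\[
\xi_t^K=X_t-P_KX_t\neq0,\qquad Z_t^K=\xi_t^K/\|\xi_t^K\|.
\]
For a bounded $\calF_K$-measurable $G$ we put
\begin{equation}\label{nu}
\nu_t(G)=E\big(G\,(Z_t^K)^2\big).
\end{equation}
Thus $\nu_t$ is the probability measure on $\calF_K$ with density $\Var(X_t|\calF_K)/\|\xi_t^K\|^2$. The next lemma is a conditional form of a symmetry argument that is applied to covariances in \cite{Wil,AW}.

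\begin{lemma}\label{L:nu}
Let $G$ be bounded and $\calF_K$-measurable, and let $s,t\notin K$. Then
\begin{equation}\label{eigen}
E(GZ_t^Kv)=\nu_t(G)\,E(Z_t^Kv),\qquad v\in H.
\end{equation}
Furthermore:
\begin{itemize}
\item[(i)] $\nu_t(G)$ does not change if $K$ is enlarged to a finite set not containing $t$;
\item[(ii)] $\nu_s(G)=\nu_t(G)$ whenever $E(Z_s^KZ_t^K)\neq0$;
\item[(iii)] $\nu_t(G)$ is constant in $t$ on every connected set $J\subset T\setminus K$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $GZ_t^K\in L_2(\calF_{K\cup\{t\}})$, by \eqref{dual} we may replace $v$ with
\[
P_{K\cup\{t\}}v=P_Kv+E(Z_t^Kv)Z_t^K .
\]
The first term contributes nothing because $E(Z_t^K|\calF_K)=0$. This proves \eqref{eigen}.

For (ii), evaluate $E(GZ_s^KZ_t^K)$ from \eqref{eigen} in two ways. For (i), do the same with $E(GZ_t^KZ_t^L)$, where $L\supset K$, and note that $E(Z_t^KZ_t^L)=\|\xi_t^L\|/\|\xi_t^K\|\neq0$. Finally, $t\mapsto Z_t^K$ is continuous on $T\setminus K$, so by (ii) the function $t\mapsto\nu_t(G)$ is locally constant there.
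\end{proof}

By (i), $\nu_t$ is defined consistently on all bounded functions of finitely many variables $X_r$, $r\neq t$. We write $\nu_J(G)$ for the constant in (iii).

\begin{lemma}\label{L:dom}
Let $J\subset T$ be infinite and connected, let $K\cap J=\emptyset$, and let $G$ be bounded and $\calF_K$-measurable.
\begin{itemize}
\item[(i)] If $v$ is a unit vector in the linear span of $\{X_t:t\in J\}$ and $v\perp H_K$, then $\nu_J(G)=E(Gv^2)$.
\item[(ii)] For every $m$ there is an integrable random variable $W$, depending only on $J$ and $m$, such that $\nu_J(G)\leq E(WG)$ whenever $|K|\leq m$ and $G\geq0$.
\end{itemize}
\end{lemma}
\begin{proof}
In (i), $v=v-P_Kv$ is a linear combination of the $Z_t^K$ with $t\in J$, so \eqref{eigen} applies. For (ii), fix orthonormal vectors $v_0,\dots,v_m$ in the span of $\{X_t:t\in J\}$ and let $W=\sum_jv_j^2$. Some unit vector $v$ in the span of $v_0,\dots,v_m$ is orthogonal to $H_K$, and $v^2\leq W$ by the Cauchy--Schwarz inequality.
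\end{proof}

\subsection{Quiet points}
For $o\in T$, the formula
\[
\rho_o(r,t)=\nu_o\big(1\wedge|X_r-X_t|\big)
\]
defines a pseudometric on $T\setminus\{o\}$. We call $o$ \emph{quiet} if $o\in\gamma^\circ$ for some arc $\gamma$, and $\rho_o(r,t)\to0$ as $r,t\to o$ in $T\setminus\{o\}$.

\begin{lemma}\label{L:crit}
Let $o\in\gamma^\circ$. Each of the following conditions implies that $o$ is quiet.
\begin{itemize}
\item[(i)] There are points $s_n,u_n\to o$ of $\gamma\setminus\{o\}$, with all $s_n$ on one side of $o$ and all $u_n$ on the other, such that $\rho_o(s_n,u_n)\to0$.
\item[(ii)] The point $o$ is a limit of points of $T\setminus\gamma$.
\end{itemize}
\end{lemma}
\begin{proof}
The point $o$ divides $\gamma$ into arcs $\gamma_-,\gamma_+$ with $\gamma_-\cap\gamma_+=\{o\}$. By Lemma \ref{L:dom}(ii) with $J=\gamma_+$, we have $\rho_o(r,t)\to0$ when $r,t\to o$ outside $\gamma_+$. The same holds for $\gamma_-$.

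Let $s_n\in\gamma_-$, $u_n\in\gamma_+$ and $t_n\in T$ be different from $o$ and converge to $o$. Each $t_n$ lies outside at least one of $\gamma_\pm$, so
\[
\min\{\rho_o(t_n,s_n),\rho_o(t_n,u_n)\}\to0 .
\]
Under (i) this gives $\rho_o(t_n,s_n)\to0$ for every such sequence $(t_n)$, and $o$ is quiet by the triangle inequality. Under (ii) we can take $t_n\notin\gamma$. Then both $\rho_o(t_n,s_n)$ and $\rho_o(t_n,u_n)$ tend to $0$, and (i) follows.
\end{proof}

\begin{proposition}\label{P:quiet}
Under Assumption \ref{A2}, if an arc $\gamma$ is not splitting, then $\gamma^\circ$ contains a quiet point.
\end{proposition}
\begin{proof}
Identify $\gamma$ with $[0,1]$. By Lemma \ref{L:crit}(ii) we may assume that no point of $(0,1)$ is a limit of points of $T\setminus\gamma$.

We first show that if $[s,u]\subset[0,1]$ is not splitting, then $(s,u)$ contains arbitrarily short non-splitting arcs. Choose $t\in(s,u)$ and $r\in T\setminus[s,u]$ with $E(\xi_t^{\{s,u\}}X_r)\neq0$. By continuity this persists when $s$ and $u$ are moved slightly inwards, and we make such a move. Take a fine partition $s=t_0<t_1<\dots<t_n=u$ containing $t$, and suppose that all the arcs $[t_{j-1},t_{j+1}]$ are splitting. Then for $0<j<n$ the vector
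\[
\zeta_j=\xi_{t_j}^{\{t_{j-1},t_{j+1}\}}
\]
is orthogonal to $X_r$ and to all $X_{t_k}$ with $k\neq j$, but not to $X_{t_j}$. Hence $\zeta_1,\dots,\zeta_{n-1}$ is a basis of $H_{\{t_0,\dots,t_n\}}\ominus H_{\{s,u\}}$. This space contains $\xi_t^{\{s,u\}}$, which is therefore orthogonal to $X_r$, a contradiction.

We thus obtain non-splitting arcs $[s_n,u_n]\subset(0,1)$, each in the interior of the previous one, that shrink to a point $o$. Let $K_n=\{s_n,u_n\}$. There are $t_n\in(s_n,u_n)$ and $r_n\in T\setminus[s_n,u_n]$ with $E(Z_{t_n}^{K_n}Z_{r_n}^{K_n})\neq0$. By Lemma \ref{L:nu},
\[
\nu_o=\nu_{t_n}=\nu_{r_n}\quad\text{on }\calF_{K_n}.
\]
The point $r_n$ can be joined to $0$ or to $1$ by a path that avoids $K_n$. This is clear if $r_n\in\gamma$. Otherwise follow a path from $r_n$ until it first meets $\gamma$; the meeting point is a limit of points of $T\setminus\gamma$, so it is $0$ or $1$. Consequently $\nu_o=\nu_J$ on $\calF_{K_n}$, where $J$ is one of the two fixed sets $[0,s_1)$ and $(u_1,1]$. Lemma \ref{L:dom}(ii) now gives $\rho_o(s_n,u_n)\to0$, and $o$ is quiet by Lemma \ref{L:crit}(i).
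\end{proof}

We need one topological observation.

\begin{lemma}\label{L:top}
If a quiet point $o$ is an endpoint of an arc $\gamma$, then every neighborhood of $o$ contains an arc disjoint from $\gamma$.
\end{lemma}
\begin{proof}
The neighborhood contains an arc $\beta$ with $o\in\beta^\circ$. A continuous injection of an interval into $[0,1]$ cannot take the value $0$ at an interior point, so $\beta\not\subset\gamma$. The set $\beta\setminus\gamma$ is then non-empty and open in $\beta$.
\end{proof}

The following identity is the analytic core of the proof.

\begin{proposition}\label{P:stein}
Let a quiet point $o$ be an endpoint of an arc $\gamma$. Let $K$ be a finite set disjoint from $\gamma^\circ\cup\{o\}$, and let $Z=Z_o^K$. Then for $V\in H_K$ and $a\in\sR$,
\begin{equation}\label{stein}
E\big(Ze^{iV+iaZ}\big)=ia\,\nu_{\gamma^\circ}\big(e^{iV+iaZ}\big).
\end{equation}
\end{proposition}
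\begin{proof}
Let $L=K\cup\{o\}$ and choose $t_n\in\gamma^\circ$ with $t_n\to o$. Put $Z_n=Z_{t_n}^K$ and $f_n=Z_{t_n}^L$. Passing to a subsequence, we assume that $f_n$ converges weakly to some $w\in H$. We have $Z_n\to Z$ in $L_2$ and
\[
Z_n=\alpha_nZ+\beta_nf_n,\qquad \alpha_n\to1,\qquad \beta_n=\|\xi_{t_n}^L\|/\|\xi_{t_n}^K\|>0 .
\]
The variable $G_n=e^{iV+ia\alpha_nZ}$ is $\calF_L$-measurable, so $E(f_nG_n)=0$. Since $P_{K\cup\{t_n\}}f_n=\beta_nZ_n$, formula \eqref{dual} gives
\[
\beta_nE\big(Z_ne^{iV+iaZ_n}\big)=E\big(f_ne^{iV+iaZ_n}\big)=E\big(f_nG_n(e^{ia\beta_nf_n}-1)\big).
\]
Divide by $\beta_n$ and use $|e^{ix}-1-ix|\leq2|x|(1\wedge|x|)$. Note that $\beta_nf_n=\xi_{t_n}^L/\|\xi_{t_n}^K\|$ and $\|\xi_{t_n}^K\|\to\|\xi_o^K\|>0$. So, with $C$ independent of $n$,
\[
\big|E\big(Z_ne^{iV+iaZ_n}\big)-ia\,\nu_{\gamma^\circ}(G_n)\big|\leq C\ell_n,\qquad
\ell_n=E\big(f_n^2\,(1\wedge|\xi_{t_n}^L|)\big).
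\]
The two terms on the left converge to the two sides of \eqref{stein}. It remains to prove the Lindeberg-type condition $\ell_n\to0$.

If $M$ is finite, $p\notin M$, $f$ is a unit vector in $H_{M\cup\{p\}}$, and $U\geq0$ is bounded and $\calF_M$-measurable, then
\begin{equation}\label{pyth}
E(f^2U)\leq E\big((P_Mf)^2U\big)+\nu_p(U).
\end{equation}
Indeed, $f=P_Mf+cZ_p^M$ with $|c|\leq1$, and the mixed term has mean zero.

Fix $r\notin\gamma\cup K$. Then $1\wedge|\xi_{t_n}^L|\leq U_n+U_n'$, where
\[
U_n=1\wedge|X_{t_n}-X_r|,\qquad U_n'=1\wedge|X_r-P_LX_{t_n}|.
\]
The first of these does not involve $X_o$, and the second is a function of the variables indexed by $L\cup\{r\}$. So we may apply \eqref{pyth} to $f=f_n$ twice: with
\[
U=U_n,\quad M=K\cup\{t_n,r\},\quad p=o,
\]
and with
\[
U=U_n',\quad M=L\cup\{r\},\quad p=t_n .
\]
In both cases $P_M$ converges in norm to the finite rank operator $P_{L\cup\{r\}}$, so $P_Mf_n\to w_r:=P_{L\cup\{r\}}w$ in $L_2$. In both cases $U\to1\wedge|X_o-X_r|$ in probability. Furthermore, $\nu_o(U_n)=\rho_o(t_n,r)$. By Lemma \ref{L:dom}(ii) with $J=\gamma^\circ$ and $m=|L|+1$, we also have $\nu_{t_n}(U_n')\leq E(WU_n')$, where $W$ does not depend on $n$ or $r$. Therefore
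\[
\limsup_{n\to\infty}\ell_n\leq E\big((2w_r^2+W)(1\wedge|X_o-X_r|)\big)+\limsup_{n\to\infty}\rho_o(t_n,r).
\]
By Lemma \ref{L:top} we can let $r\to o$. The first term tends to $0$ because the variables $w_r^2$ are uniformly integrable. The second tends to $0$ because $o$ is quiet.
\end{proof}

\subsection{Gaussian mixtures}
Let $S\subset T$ and let $\sigma\geq0$ be a random variable. We call $t\in S$ \emph{normal in $S$} if, for every finite $K\subset S\setminus\{t\}$, the conditional law of $Z_t^K$ given $\calF_K$ and $\sigma$ is $N(0,\sigma^2)$. If $t_1,\dots,t_n$ are normal in $S$, then the Gram--Schmidt orthonormalization of $X_{t_1},\dots,X_{t_n}$ is, given $\sigma$, a sequence of independent $N(0,\sigma^2)$ variables. Hence the restriction of $(X_t)$ to the normal points is a Gaussian mixture.

\begin{lemma}\label{L:two}
Let $o\neq o'$ be quiet points which belong to $S$ and are not isolated in $S$. Suppose that for every finite $L$ with $\{o,o'\}\subset L\subset S$ there are an arc $\gamma_1$ with endpoint $o$ and an arc $\gamma_2$ with endpoint $o'$ such that $\gamma_1^\circ$ and $\gamma_2^\circ$ avoid $L$ and $\nu_{\gamma_1^\circ}=\nu_{\gamma_2^\circ}$ on $\calF_L$. Then there is $\sigma$ for which $o$ is normal in $S$.
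\end{lemma}
\begin{proof}
Let $S_0=S\setminus\{o,o'\}$. For a finite $K\subset S_0$ put $L=K\cup\{o,o'\}$, and consider the plane $\Pi_K=H_L\ominus H_K$. Denote by $\nu$ the common measure on $\calF_L$. Proposition \ref{P:stein} says that
\begin{equation}\label{rot}
E(ve^{iY})=iE(vY)\,\nu(e^{iY}),\qquad Y\in H_L,
\end{equation}
both for $v=Z_o^{K\cup\{o'\}}$ and for $v=Z_{o'}^{K\cup\{o\}}$. These two vectors span $\Pi_K$, so \eqref{rot} holds for all $v\in\Pi_K$. Let $v_\phi$ run over the unit circle of $\Pi_K$. Taking $v=dv_\phi/d\phi$ and $Y=V+bv_\phi$ with $V\in H_K$, we see that $E(e^{iV+ibv_\phi})$ does not depend on $\phi$. Hence
\[
M_K(x)=E\big(e^{i\sqrt x\,v}\,\big|\,\calF_K\big),\qquad x\geq0,
\]
is the same for all unit vectors $v\in\Pi_K$. Replacing $v$ with $-v$ shows that it is real.

If $t\in S_0\setminus K$, then the plane $\Pi_K$ contains a unit vector orthogonal to $X_t$, and this vector also lies in $\Pi_{K\cup\{t\}}$. So $M_K(x)$ is a bounded martingale indexed by the finite subsets of $S_0$. Along this directed set it converges in $L_2$ to a variable $M(x)$ with $|M(x)|\leq1$ and $E(M(x)|\calF_K)=M_K(x)$.

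Let $G$ be bounded and $\calF_K$-measurable, and let $t\in S_0\setminus K$. Since $Z_{o'}^{K\cup\{t\}}\in\Pi_{K\cup\{t\}}$,
\[
E\big(G\exp(ibZ_t^K)M(x)\big)=E\big(G\exp(ibZ_t^K+i\sqrt x\,Z_{o'}^{K\cup\{t\}})\big).
\]
As $t\to o$, the two residuals converge to $Z_o^K$ and $Z_{o'}^{K\cup\{o\}}$, which form an orthonormal basis of $\Pi_K$. We get
\begin{equation}\label{semi}
E\big(\exp(ibZ_o^K)M(x)\,\big|\,\calF_K\big)=E\big(M(x+b^2)\,\big|\,\calF_K\big).
\end{equation}
The left side differs from $M_K(b^2)M_K(x)$ by at most $\|M(x)-M_K(x)\|$ in $L_2$. Passing to the limit in $K$, we obtain $M(x)M(y)=M(x+y)$ almost surely, for all $x,y\geq0$.

It follows that $0\leq M(x)\leq1$, and that $M(x)=M(1)^x$ almost surely, first for rational $x>0$ and then, by monotonicity, for each $x>0$. Since $E(M(x))=M_\emptyset(x)\to1$ as $x\to0$, we have $M(1)>0$ almost surely. Thus $M(x)=e^{-x\sigma^2/2}$ with a finite random variable $\sigma\geq0$. By \eqref{semi} and the uniqueness of Laplace transforms,
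\[
E\big(g(\sigma)e^{iV}\exp(ibZ_o^K)\big)=E\big(g(\sigma)e^{iV}e^{-b^2\sigma^2/2}\big)
\]
for all bounded Borel $g$, all $V\in H_K$ and all real $b$. Approximating $o'$ by points of $S_0$ extends this identity to all finite $K\subset S\setminus\{o\}$. So $o$ is normal in $S$.
\end{proof}

\begin{lemma}\label{L:spread}
If $o$ is normal in $S$, $t\in S$, and $E(X_oX_t)\neq0$, then $t$ is normal in $S$, with the same $\sigma$.
\end{lemma}
\begin{proof}
Let $M\subset S\setminus\{o\}$ be finite, let $p\in M$ and $M'=M\setminus\{p\}$, and suppose that the coefficient of $X_p$ in $P_MX_o$ is not zero. Then $Z_o^{M'}=\alpha Z_p^{M'}+\beta Z_o^M$ with $\alpha\neq0$ and $\alpha^2+\beta^2=1$. Conditioning first on $\calF_M$ and $\sigma$, we find
\[
e^{-b^2\sigma^2/2}=E\big(\exp(ib\alpha Z_p^{M'})\,\big|\,\calF_{M'},\sigma\big)\,e^{-b^2\beta^2\sigma^2/2}.
\]
So $Z_p^{M'}$ is $N(0,\sigma^2)$ given $\calF_{M'}$ and $\sigma$.

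Now let $t\neq o$, let $K\subset S\setminus\{t\}$ be finite, and put $L=K\cup\{t,o\}$. We remove points from $L$ one at a time, starting with $o$. As long as the current set $M$ contains $t$, we have $P_MX_o\neq0$, and we remove a point $p$ as above. We stop once $t$ has been removed; what is left is a set $L_0\subset K$.

Read in reverse order, the normalized residuals of the removed points form an orthonormal basis of $H_L\ominus H_{L_0}$. Given $\calF_{L_0}$ and $\sigma$, they are independent $N(0,\sigma^2)$ variables. The same is then true of every orthonormal basis of this space. Choosing one that contains $Z_t^K$ and a basis of $H_K\ominus H_{L_0}$, we conclude that $Z_t^K$ is $N(0,\sigma^2)$ given $\calF_K$ and $\sigma$.
\end{proof}

Call $T$ \emph{indecomposable} if it has no partition into non-empty sets $A,B$ with $E(X_sX_t)=0$ for all $s\in A$, $t\in B$. Both parts of such a partition would be open, so Assumption \ref{A2} implies indecomposability.

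\begin{proposition}\label{P:arc}
Suppose that $T$ is indecomposable and that the restriction of $(X_t)$ to some arc $\gamma$ is a Gaussian mixture. Then $(X_t)_{t\in T}$ is a Gaussian mixture.
\end{proposition}
\begin{proof}
Let $\sigma_0$ be the random factor on $\gamma$. Take $t\in\gamma$, a finite $K\subset T\setminus\{t\}$, and an arc $J\subset\gamma\setminus K$ containing $t$. The span of $\{X_r:r\in J\}$ contains an infinite orthonormal sequence $(v_n)$ orthogonal to $H_K$. Given $\sigma_0$, the $v_n$ are independent $N(0,\sigma_0^2)$, so $\frac1n\sum_{k\leq n}v_k^2\to\sigma_0^2$ in $L_1$. By Lemma \ref{L:dom}(i),
\[
\nu_t(G)=E(\sigma_0^2G)
\]
for all bounded $\calF_K$-measurable $G$. Thus all points of $\gamma^\circ$ are quiet, and any two of them satisfy the hypotheses of Lemma \ref{L:two} with $S=T$ and short subarcs $\gamma_1,\gamma_2$ of $\gamma$. So the set of points normal in $T$ is not empty. By Lemma \ref{L:spread} it is uncorrelated with its complement, and hence it is all of $T$.
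\end{proof}

\begin{proposition}\label{P:two}
Under Assumption \ref{A2}, if there are two distinct quiet points, then $(X_t)$ is a Gaussian mixture.
\end{proposition}
\begin{proof}
Join the quiet points $o,o'$ by an arc $\gamma$, and let $S=T\setminus\gamma^\circ$. By Lemma \ref{L:top}, neither point is isolated in $S$. Lemma \ref{L:two} with $\gamma_1=\gamma_2=\gamma$ shows that $o$ is normal in $S$. By Lemma \ref{L:spread}, so are all points of $S$ close enough to $o$. By Lemma \ref{L:top} again, these points include an arc, and Proposition \ref{P:arc} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{P:two} there is at most one quiet point. Let $o$ be this point, or any point if there is none. The first assertion follows from Proposition \ref{P:quiet}.

To prove \eqref{repr}, identify $\gamma$ with an interval $[s,u]$. All its subarcs are splitting. Put $B_t=X_t-P_{\{s,u\}}X_t$, so that $B_s=B_u=0$. For $s\leq p<t<q\leq u$, the residual $\xi_t^{\{p,q\}}=X_t-\alpha X_p-\beta X_q$ is orthogonal to $X_s$ and $X_u$. Subtracting its projection onto $H_{\{s,u\}}$ therefore does not change it, and
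\begin{equation}\label{bridge}
\xi_t^{\{p,q\}}=B_t-\alpha B_p-\beta B_q,\qquad E\big(B_t\,\big|\,B_r:r\notin(p,q)\big)=\alpha B_p+\beta B_q .
\end{equation}

Let $\kappa(p,t)$ be the correlation coefficient of $B_p$ and $B_t$, where $s<p\leq t<u$. Taking $q=u$ in \eqref{bridge} we get $\kappa(r,t)=\kappa(r,p)\kappa(p,t)$ for $r\leq p\leq t$. The function $\kappa$ is continuous and equals $1$ on the diagonal, so it is positive. By linear independence it is less than $1$ off the diagonal. Hence $\kappa(p,t)=\sqrt{\tau(p)/\tau(t)}$ with a positive, continuous, strictly increasing function $\tau$. By \eqref{bridge},
\[
1-\kappa(p,t)^2=\|\xi_t^{\{p,u\}}\|^2/\|B_t\|^2\to1\quad\text{as }p\downarrow s,
\]
so $\tau(s+)=0$. Symmetrically, $\tau(u-)=\infty$.

The process $Y_{\tau(t)}=\sqrt{\tau(t)}\,B_t/\|B_t\|$ is thus indexed by $(0,\infty)$ and satisfies $E(Y_xY_y)=\min\{x,y\}$. By \eqref{bridge}, its two-sided regressions are linear in the two neighboring values, and the covariance identifies the coefficients as those in \eqref{harness}. This proves \eqref{repr} with $c(t)=\|B_t\|/\sqrt{\tau(t)}$.
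\end{proof}

\section{Characterizations}\label{S:app}
We begin with multidimensional time. A \emph{branch point} is a common endpoint of three arcs that are otherwise disjoint.

\begin{corollary}\label{C:field}
If Assumptions \ref{A1} and \ref{A2} hold and $T$ has two branch points, then $(X_t)$ is a Gaussian mixture. In particular, a centered, mean square continuous field with non-singular covariance on a connected manifold of dimension at least $2$ has linear regressions if and only if it is a Gaussian mixture.
\end{corollary}
\begin{proof}
Branch points are quiet by Lemma \ref{L:crit}(ii), so Proposition \ref{P:two} applies. On a manifold, $t\mapsto X_t$ is continuous and injective. So arcs of the manifold are arcs in our metric, and every point is a branch point.
\end{proof}

By Proposition \ref{P:star}, one branch point is not enough. The next corollary extends the theorem of Williams to every non-singular covariance.

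\begin{corollary}\label{C:cont}
If Assumptions \ref{A1} and \ref{A2} hold and $(X_t)$ has continuous trajectories along at least one arc, then $(X_t)$ is a Gaussian mixture.
\end{corollary}
\begin{proof}
Suppose not. By Proposition \ref{P:two} we can shorten the arc to an arc $\gamma$ that contains no quiet point and on which \eqref{repr} holds. Use $\tau$ to identify $\gamma^\circ$ with $(0,\infty)$. Then $Y$ is a continuous square integrable martingale.

Divide a compact interval $I\subset(0,\infty)$ into $n$ equal parts by points $t_0<\dots<t_n$, and let $Q_n=\sum_j(Y_{t_j}-Y_{t_{j-1}})^2$. The variables $Q_n$ converge in probability to the quadratic variation of $Y$ on $I$. They are non-negative and have the same mean $|I|$ as their limit, so they converge in $L_1$. By \eqref{bridge},
\[
Z_{t_j}^{\{t_{j-1},t_{j+1}\}}=\sqrt{\frac{n}{2|I|}}\,\big(2Y_{t_j}-Y_{t_{j-1}}-Y_{t_{j+1}}\big).
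\]
Therefore
\[
\frac1n\sum_{j=1}^{n-1}\rho_{t_j}(t_{j-1},t_{j+1})\leq\frac2{|I|}\,E\Big(Q_n\big(1\wedge\max_j|X_{t_{j+1}}-X_{t_{j-1}}|\big)\Big)\to0 .
\]
So every $I$ contains arbitrarily short intervals $[p,q]$ for which $\rho_t(p,q)$ is arbitrarily small. By Lemma \ref{L:nu}(iii) this number is the same for all $t\in(p,q)$. Choose such intervals successively, each in the interior of the previous one. By Lemma \ref{L:crit}(i) they shrink to a quiet point of $\gamma$, a contradiction.
\end{proof}

For stationary covariances the answer is a necessary and sufficient condition.

\begin{corollary}\label{C:stat}
Let $R(t-s)$ be a continuous non-singular covariance on $\sR$. A process with this covariance which has linear regressions and is not a Gaussian mixture exists if and only if $R(t)=R(0)e^{-\lambda|t|}$ for some $\lambda>0$.
\end{corollary}
\begin{proof}
For the exponential covariance take $X_t=\sqrt{R(0)}\,e^{-\lambda t}Y_{\exp(2\lambda t)}$, where $Y$ is the centered Poisson process.

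Conversely, suppose that such a process exists. By Theorem \ref{main} and the translation invariance of \eqref{split}, every interval is splitting. Fix $\eps>0$. The residual $\zeta=\xi_0^{\{-\eps,\eps\}}=X_0-\alpha(X_{-\eps}+X_\eps)$ is orthogonal to $X_{n\eps}$ for all integers $n\neq0$. So the spectral measure $\mu$ of the sequence $(X_{n\eps})$ satisfies
\[
(1-2\alpha\cos\theta)\,\mu(d\theta)=\|\zeta\|^2\frac{d\theta}{2\pi}.
\]
Since $\mu$ is finite and $\zeta\neq0$, we must have $|\alpha|<1/2$. Then $\mu$ is a multiple of a Poisson kernel, and $R(n\eps)=R(0)z^{|n|}$ with $|z|<1$. As $\eps$ is arbitrary and $R$ is continuous, $R$ is exponential.
\end{proof}

Our last result needs only conditioning on the past and the future, as in \eqref{harness}. It shows that the bi-Poisson process and the other non-Gaussian harnesses have no fractional analogs beyond Gaussian mixtures.

\begin{corollary}\label{C:frac}
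Let $h\in(0,1)$, $h\neq1/2$, and let $(X_t)_{t\in\sR}$ be a centered process with
\[
E(X_sX_t)=\tfrac12\big(|s|^{2h}+|t|^{2h}-|t-s|^{2h}\big).
\]
Let $\calG_{s,u}$ be the $\sigma$-field and $H^{s,u}$ the closed linear space generated by $\{X_r:r\notin(s,u)\}$. If $E(X_t|\calG_{s,u})\in H^{s,u}$ for all $s<t<u$, then $(X_t)$ has the law of a fractional Brownian motion multiplied by an independent random factor.
\end{corollary}
\begin{proof}
We take $T=\sR\setminus\{0\}$. Up to a constant factor, the map $X_t\mapsto e^{it\lambda}-1$ is an isometry of $H$ into $L_2(|\lambda|^{-1-2h}d\lambda)$. In particular, the covariance is non-singular.

We verify Assumption \ref{A1}. Fix a finite $K\subset T$ and consider the bounded intervals $(s,u)$ disjoint from $K$. By hypothesis, $E(\cdot|\calG_{s,u})$ acts on $H$ as the orthogonal projection onto $H^{s,u}$. So $E(v|\calF_K)=0$ for all $v\in H\ominus H^{s,u}$, and hence for all $v\in H$ orthogonal to $\bigcap H^{s,u}$. It remains to show that this intersection is $H_K$.

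The space $L_2(|\lambda|^{-1-2h}d\lambda)$ embeds continuously in the tempered distributions. So the Fourier transform of an element $g$ of the intersection is supported in $K\cup\{0\}$, and
\[
g(\lambda)=\sum_{t\in K\cup\{0\}}p_t(\lambda)e^{it\lambda}
\]
with polynomials $p_t$. Since $h<1$, square integrability at infinity forces the $p_t$ to be constant. Square integrability at the origin gives $g(0)=0$. Thus $g\in H_K$.

Now restrict the process to $(0,\infty)$, and suppose that some interval $[s,u]$ is splitting. Then for $r>u$ the functions $t\mapsto E(X_tX_r)$ on $[s,u]$ all lie in one space of dimension at most $2$, and so do their derivatives in $r$. Since $2h\notin\{0,1,2\}$, the first three derivatives are non-zero multiples of
\[
r^{2h-k}-(r-t)^{2h-k},\qquad k=1,2,3,
\]
and these are linearly independent functions of $t$. This contradiction and Theorem \ref{main} show that $(X_t)_{t>0}$ is a Gaussian mixture. Finally, $T$ is indecomposable because $E(X_1X_{-1})=1-2^{2h-1}\neq0$, so Proposition \ref{P:arc} completes the proof.
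\end{proof}

\begin{remark}
Theorem \ref{main} reduces the study of processes with linear regressions to the study of harnesses, but it does not classify harnesses. It also does not decide, for every covariance with the stated splitting property, whether a solution other than a Gaussian mixture exists. For example, we do not know whether a closed loop can pass through a branch point. Square integrability is used in an essential way in the definition \eqref{nu} of $\nu_t$.
\end{remark}

\end{document}
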